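\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\Shorten}{\textsc{Shorten}}

\title{Random lattice triangulations: Short proofs of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each triangulation $\sigma$ of the integer points of an $m\times n$ rectangle the weight $\lambda^{|\sigma|}$, where $|\sigma|$ is its total $\ell_1$ edge length. Caputo, Martinelli, Sinclair and Stauffer proved that for small $\lambda$ the edge-flip Glauber dynamics mixes in time $O(mn(m+n))$, whatever edges are held fixed. We give a short, self-contained proof. The theory of constrained ground states is replaced by a computation in a single triangle, and the coupling is analyzed by two one-line inequalities. The range of the theorem grows from $\lambda\le 1/8$ to $\lambda<\sqrt2-1$. We also give short proofs of the other two main theorems of that work: exponential decay of correlations for small $\lambda$, and exponentially slow mixing for $\lambda>1$.
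\end{abstract}

\section{Introduction}

\subsection{Background}
A \emph{lattice triangulation} of the rectangle $R=[0,n]\times[0,m]$ is a triangulation whose vertices are exactly the integer points of $R$; see \cite{DRS,KZ} for background. Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS} studied the random triangulation with law $\mu(\sigma)\propto\lambda^{|\sigma|}$, together with the \emph{Glauber dynamics} that samples it by flipping one edge at a time. They conjectured that the mixing time is polynomial for $\lambda<1$ and exponential for $\lambda>1$. Their three main theorems give spatial mixing and rapid mixing for small $\lambda$, and slow mixing for all $\lambda>1$.

The two results for small $\lambda$ allow any set of edges to be fixed as \emph{constraints}, so they cover all lattice polygons. This generality accounts for much of the work in \cite{CMSS}. That paper locates the lattice points nearest to a line, derives a lattice-free ``excluded region'' around each edge, characterizes the shortest edges compatible with the constraints, and shows that these edges form a triangulation, the \emph{ground state}. Connectivity of the flip graph, which the rapid mixing proof needs, is deduced from this theory.

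\subsection{Contributions}
We reprove all three theorems, using no result of \cite{CMSS}. The first is \cite[Theorems 1.2 and 4.5]{CMSS}. In it, $\|\cdot\|_A$ is the variation distance between the marginals at a set $A$ of edge midpoints, and $d(A,e)$ is a distance measured in a ground state (Section~\ref{sec:decay}).

\begin{theorem}\label{thm:spatial}
Let $\mu^e$ be $\mu$ conditioned to contain the edge $e$. For all constraints, all $e$ compatible with them and all $A$,
\[
\|\mu^e-\mu\|_A\le |A|\,(28\lambda)^{d(A,e)}.
\]
\end{theorem}

The proof exchanges parts of two independent triangulations and then applies one Peierls-type estimate, obtained by running a sequence of flips backward. It needs no bound on the number of triangulations of a region and no separating circuits.

The second theorem is our main subject. It is \cite[Theorems 1.3 and 5.1]{CMSS}, proved there for $\lambda\le1/8$.

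\begin{theorem}\label{thm:fast}
There is an absolute constant $C$ such that, for all $\lambda\le1/5$ and all constraints,
\[
\tmix\le CN(m+n)=O(mn(m+n)),
\]
where $N$ is the number of nonconstraint edges. The same bound holds for every $\lambda<\sqrt2-1$, with $C$ depending on $\lambda$.
\end{theorem}

The whole proof is in Sections~\ref{sec:base}, \ref{sec:descent} and~\ref{sec:upper}. Like the original, it uses path coupling with an exponential metric. It is simpler in two ways.
\begin{enumerate}
\item Ground states and excluded regions do not appear. We compare two triangulations directly and show, by a computation in one triangle, that the longest edge on which they disagree can be flipped. Constraints need no treatment, because common edges are never touched.
\item The coupling does not list the possible flips at the long and short sides of a parallelogram, and unit diagonals are not a special case. One bound on the expected cost of updating an edge covers every configuration.
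\end{enumerate}

The third theorem is \cite[Theorem 1.4]{CMSS}.

\begin{theorem}\label{thm:slow}
For every $\lambda>1$, without constraints, $\tmix\ge\exp(\Omega(m+n))$.
\end{theorem}

Here we keep the bottleneck of \cite{CMSS}, but estimate it by moving one step of a lattice path, in place of Young diagrams and the asymptotics of integer partitions.

\subsection{Related work}
As far as we know, the proofs in \cite{CMSS} have been the only ones for general rectangles. Stauffer \cite{St} constructed a Lyapunov function for all $\lambda<1$, and it was used in \cite{thin} to prove rapid mixing for all $\lambda<1$ when $m$ is fixed. Both papers rely on the ground state lemma of \cite{CMSS}. Connectivity of flip graphs goes back to Lawson \cite{La}, and shortest flip paths between lattice triangulations are studied in \cite{Ep,CMSS,SS}.

Several of our ingredients have earlier sources. Flipping an extremal edge of the symmetric difference is the idea behind the flip distance formulas of Eppstein \cite{Ep} and \cite[Proposition 3.8]{CMSS}. In the latter it is justified by the ground state lemma, whereas here that lemma is a corollary. Additivity of $\ell_1$ lengths in a triangle is used in \cite[Section 5.1]{CMSS} and \cite[Section 3]{St}. Lemma~\ref{lem:key} gives direct proofs of facts that appear in \cite[Sections 2.2, 3.2 and 3.3]{CMSS}.

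Path coupling is due to Bubley and Dyer \cite{BD}. Exponential metrics were used with it by Greenberg, Pascoe and Randall \cite{GPR}, and for this chain in \cite{CMSS}. The exchange in Section~\ref{sec:decay} is van den Berg's disagreement argument \cite{vdB}, adapted to triangulations. The procedure in Section~\ref{sec:tail} follows chains of longer and longer edges, as in \cite[Lemma 3.7]{CMSS}, and its analysis is in the spirit of Moser's entropy compression \cite{Mo}.

\section{The model}

\subsection{Lattice triangulations}
An \emph{edge} is a segment that joins two integer points of $R$ and contains no other integer point. Two distinct edges \emph{cross} if they share a noninteger point. A \emph{triangulation} is a maximal set of noncrossing edges. We write $|\cdot|$ for the $\ell_1$ length of a vector or an edge, and $|\sigma|=\sum_{e\in\sigma}|e|$.

A \emph{triangle} always means a face of a triangulation. By Pick's theorem it has area $1/2$, so any two of its side vectors form a basis of $\Z^2$. In that basis one sees that its only points in $\frac12\Z^2$ are its vertices and the midpoints of its sides. Hence a triangulation $\sigma$ has exactly one edge $\sigma_x$ centered at each point $x$ of
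\[
\Lambda=R\cap\bigl(\tfrac12\Z^2\setminus\Z^2\bigr).
\]
At the center of a unit square, the shortest edges are the two diagonals of the square, called \emph{unit diagonals}.

A set of \emph{constraints} is a noncrossing set $\eta$ of edges. We write $\Omega(\eta)$ for the nonempty set of triangulations containing $\eta$, and $N=|\Lambda|-|\eta|\le 3mn+m+n$.

\subsection{The flip graph}
If the two triangles at $\sigma_x$ form a strictly convex quadrilateral, then $\sigma_x$ is \emph{flippable}, and a \emph{flip} replaces it by the other diagonal. The new edge must also be centered at $x$. So $\sigma_x$ is flippable exactly when its triangles form a parallelogram, that is, when each is the reflection of the other through $x$. The \emph{flip graph} joins two elements of $\Omega(\eta)$ if they differ by one flip.

\subsection{Weighted triangulations and Glauber dynamics}
For $\lambda>0$, let $\mu$ be the probability measure on $\Omega(\eta)$ proportional to $\lambda^{|\sigma|}$. In one step, the Glauber dynamics chooses one of the $N$ nonconstraint midpoints uniformly. If the edge $e$ there can be flipped to $e'$, it makes this flip with probability
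\[
p(e,e')=\frac{\lambda^{|e'|}}{\lambda^{|e|}+\lambda^{|e'|}},
\]
and otherwise it stays put. The chain is reversible for $\mu$. Its mixing time $\tmix$ is the first time at which its law is within $1/4$ of $\mu$ in variation distance, from every initial state.

\section{Structural properties}

\subsection{The base of a triangle}\label{sec:base}

\begin{lemma}\label{lem:base}
Every triangle has a side, its \emph{base}, whose length is the sum of the lengths of the other two, its \emph{legs}. Consequently, if a flip takes place in a parallelogram with side lengths $a,b$, the longer diagonal has length $a+b$.
\end{lemma}

\begin{proof}
Each of the four sides of the bounding box of the triangle contains a vertex, so some vertex is a corner of the box. By symmetry, take the vertices to be $0,(i,j),(k,l)$, with nonnegative coordinates and $il-jk=1$. If one of the last two points dominates the other coordinatewise, the side joining it to $0$ is the base. Otherwise $i>k$ and $l>j$, so $1=il-jk\ge j+k+1$. Then the two points are $(1,0)$ and $(0,1)$, and the side joining them is the base.

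It follows that each diagonal of the parallelogram has length $a+b$ or $|a-b|$. By the triangle inequality the two lengths add up to at least $2\max(a,b)$, so they are not both $|a-b|$.
\end{proof}

The next lemma is all the further geometry we need.

\begin{lemma}\label{lem:key}
Let $T$ be a triangle with base $e$.
\begin{enumerate}
\item[\textup{(a)}] If $e$ is also the base of a triangle on its other side, the two triangles form a parallelogram. Either this is a unit square, or its other diagonal is shorter than $e$ by at least $2$.
\item[\textup{(b)}] If $f$ is a leg of $T$, every other edge $f'$ with the same midpoint as $f$ crosses $e$ or is longer than $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $T$ so that its vertices are $0,u,u+v$, with $e=[0,u+v]$ and $f=[0,u]$. Since $|u+v|=|u|+|v|$, the vectors $u,v$ lie in one closed quadrant. Thus
\begin{equation}\label{eq:linear}
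|iu+jv|=i|u|+j|v|\qquad(i,j\ge0).
\end{equation}
Use coordinates in the basis $u,v$, so that $e$ joins $(0,0)$ to $(1,1)$.

(a) The second triangle has area $1/2$, so its third vertex is $(k,k+1)$ for an integer $k$. By \eqref{eq:linear}, its side from this vertex to $(0,0)$ is longer than $e$ if $k\ge1$, and its side to $(1,1)$ is longer than $e$ if $k\le-1$. So $k=0$, and we have a parallelogram with other diagonal $u-v$. If the basis vectors $u,v$ lie on the two coordinate axes, this is a unit square. Otherwise they have nonzero entries of the same sign in some coordinate, and $|u-v|\le|u|+|v|-2$.

(b) The endpoints of $f'$ are $(i,j)$ and $(1-i,-j)$, where we may take $j\ge1$ because $f'\ne f$. If $i\ge1$, then $|f'|=(2i-1)|u|+2j|v|>|f|$. If $i\le0$, the half of $f'$ from $(\frac12,0)$ to $(i,j)$ passes through a point $(t,t)$ with $0<t<\frac12$, and so crosses $e$.
\end{proof}

\subsection{Connectivity}\label{sec:descent}
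Call a flip \emph{descending} if it shortens an edge by at least $2$ or exchanges the diagonals of a unit square.

\begin{proposition}\label{prop:descent}
Any $\sigma,\tau\in\Omega(\eta)$ can be made equal by at most $2N(m+n)$ descending flips within $\Omega(\eta)$, each applied to one of the two. In particular, the flip graph is connected and has diameter at most $2N(m+n)$.
\end{proposition}

\begin{proof}
Take a longest edge of the symmetric difference $\sigma\triangle\tau$, say $\sigma_x$. It is neither a constraint nor a boundary edge. Suppose it is a leg of a triangle of $\sigma$. The base of that triangle is longer, so it belongs to $\tau$ and is not crossed by $\tau_x$. Lemma~\ref{lem:key}(b) then gives $|\tau_x|>|\sigma_x|$, contrary to our choice.

So $\sigma_x$ is the base of both its triangles, and by Lemma~\ref{lem:key}(a) it has a descending flip. If $\sigma_x$ is a unit diagonal, then $\tau_x$, being no longer, is the opposite one, and the flip creates agreement at $x$. Otherwise the flip shortens $\sigma_x$. Either way the total length of $\sigma\triangle\tau$ decreases, and initially this is an integer at most $2N(m+n)$.
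\end{proof}

\subsection{Ground states}
A \emph{ground state} is an element of $\Omega(\eta)$ of least total length. The following form of the ground state lemma of \cite{CMSS} is used only in Section~\ref{sec:spatial}.

\begin{corollary}\label{cor:ground}
Let $g$ be a ground state, $\sigma\in\Omega(\eta)$ and $y\in\Lambda$. Then $\sigma_y=g_y$, or both edges are unit diagonals, or $|\sigma_y|\ge|g_y|+2$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:descent} to $\sigma$ and $g$. No flip shortens $g$, so the final common edge at $y$ has length $|g_y|$. Either $\sigma_y$ was shortened on the way, or all flips at $y$ exchanged unit diagonals.
\end{proof}

\section{Spatial mixing for small $\lambda$}\label{sec:spatial}
Fix a ground state $g$, and call $\sigma_y$ \emph{excited} if $|\sigma_y|>|g_y|$. An excited edge has length at least $3$, and is neither a constraint nor a boundary edge. For $B\subseteq\Lambda$, put
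\[
X_B(\sigma)=\sum_{y\in B}\bigl(|\sigma_y|-|g_y|\bigr).
\]

\subsection{An exponential moment bound}\label{sec:tail}

\begin{lemma}\label{lem:moment}
For $\lambda\le1/4$, all constraints and all $B\subseteq\Lambda$, we have $\E_\mu\bigl[(4\lambda)^{-X_B}\bigr]\le(8/7)^{|B|}$.
\end{lemma}

\begin{proof}
Suppose an excited edge $\sigma_y$ is a leg of a triangle of $\sigma$ with base $\sigma_z$. By Lemma~\ref{lem:key}(b), the shorter edge $g_y$ crosses $\sigma_z$, so $\sigma_z\ne g_z$. Since $|\sigma_z|>3$, Corollary~\ref{cor:ground} shows that $\sigma_z$ is excited too. We may therefore define a recursive procedure on excited edges, breaking ties by a fixed rule.
\begin{quote}
$\Shorten(y)$: While the edge at $y$ is a leg of one of its triangles, call $\Shorten(z)$, where $z$ is the midpoint of the base of that triangle. Then flip the edge at $y$.
\end{quote}
By Lemma~\ref{lem:key}(a), each flip is legal and shortens an edge by at least $2$. Nested calls concern longer and longer edges, so the procedure terminates. For the same reason, a subcall at $z$ leaves the triangle that prompted it intact until the final flip at $z$. So when the subcall ends, the edges at $y$ and $z$ share a triangle. Given $y$ and the triangulation at that moment, there are thus at most four possibilities for $z$.

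Let $S_y(\sigma)$ be the output of $\Shorten(y)$ on input $\sigma$. We claim that for every $y$ and $\rho$,
\begin{equation}\label{eq:preimage}
\sum_{\sigma:\,S_y(\sigma)=\rho}4^{|\rho|-|\sigma|}\le\frac18 .
\end{equation}
Restrict the sum to runs of recursion depth at most $k$ and induct on $k$, the sum being empty for $k=0$. Read a run backward from $\rho$. The last flip is at $y$, so the state before it is determined, and it contributes a factor at most $1/16$. It is preceded by some number $j\ge0$ of subcalls. Given the state in which a subcall ends, summing over its midpoint and its input contributes at most $4\cdot\frac18$, by induction. The total is at most $\frac1{16}\sum_{j\ge0}2^{-j}=\frac18$, as claimed.

Now go through $B$ in a fixed order, calling $\Shorten(y)$ repeatedly until the edge at $y$ is not excited. Write $\sigma\to\rho$ if this turns $\sigma$ into $\rho$. No edge is ever lengthened, so $|\sigma|-|\rho|\ge X_B(\sigma)$. As $4\lambda\le1$, this gives
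\[
\mu(\sigma)(4\lambda)^{-X_B(\sigma)}\le\mu(\rho)\,4^{|\rho|-|\sigma|}.
\]
For fixed $\rho$, apply \eqref{eq:preimage} backward and sum over the number of calls started at each $y\in B$:
\[
\sum_{\sigma\to\rho}4^{|\rho|-|\sigma|}\le\Bigl(\sum_{j\ge0}8^{-j}\Bigr)^{|B|}=(8/7)^{|B|}.
\]
Summing over $\rho$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spatial}}\label{sec:decay}
We first define the distance. Let $e$ be an edge with midpoint $x$ that crosses no constraint, and let $g'$ be any ground state for $\eta\cup\{e\}$. Call $y\in\Lambda$ \emph{affected} if $y=x$ or $|g'_y|>|g_y|$. Let $\Upsilon(e)$ be the set of triangles of $g'$ that contain an affected midpoint. Then $d(A,e)$ is the least number of steps, between triangles of $g'$ sharing a side, from a triangle containing a point of $A$ to $\Upsilon(e)$.

\begin{remark}
In \cite{CMSS} the same steps are counted up to the smallest ground state region $Q$ containing $e$, which is a union of triangles of $g$ and also of $g'$. An edge of $g$ that is not interior to $Q$ does not cross $e$, so it remains available when $e$ is imposed. For excited $e$, every affected midpoint is therefore interior to $Q$. Thus $\Upsilon(e)$ lies in $Q$, and our distance is at least theirs. When $e$ is not excited, their region is empty by convention, and we measure to the triangles at $e$.
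\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:spatial}]
We may assume that $d=d(A,e)\ge1$ and $\lambda<1/28$. Sample $\sigma\sim\mu$ and $\tau\sim\mu^e$ independently. Let $U$ be the open set obtained from $R$ by deleting the integer points and the edges common to $\sigma$ and $\tau$. Let $K$ be the union of the components of $U$ that meet $A$.

If $\sigma_y\ne\tau_y$, then both edges lie, apart from their endpoints, in the component of $y$. So exchanging $\sigma_y$ and $\tau_y$ for all midpoints $y\in K$ gives two triangulations. This involution preserves the common edges, the set $K$ and the sum $|\sigma|+|\tau|$, and it exchanges the two configurations on $A$. If $x\notin K$, the second triangulation still contains $e$. Hence the involution preserves the measure $\mu\times\mu^e$ on the event $\{x\notin K\}$, and
\begin{equation}\label{eq:swap}
\|\mu^e-\mu\|_A\le\Prob(x\in K).
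\end{equation}

Suppose $x\in K$. Follow a polygonal path in $U$ from $A$ to $x$, list the edges of $g'$ that it meets, and erase loops. We obtain distinct midpoints $y_0,y_1,\dots,y_r$ with $y_0\in A$ and $y_r=x$, such that consecutive ones lie on a common triangle of $g'$ and no $g'_{y_i}$ belongs to both $\sigma$ and $\tau$. By the definition of $d$, we have $r>d$ and no point of $B=\{y_0,\dots,y_d\}$ is affected.

No triangle has two unit diagonals as sides. So for at least $d/2$ points $y\in B$, the edge $g'_y$ is not a unit diagonal. For these points $g'_y=g_y$ by Corollary~\ref{cor:ground}. This edge is missing from $\sigma$ or from $\tau$, so by the same corollary $\sigma_y$ or $\tau_y$ is longer than it by at least $2$. Thus
\[
X_B(\sigma)+X'_B(\tau)\ge d,
\]
where $X'$ is defined using $g'$. For fixed $B$, this has probability at most $(4\lambda)^d(8/7)^{2d+2}$, by Markov's inequality, independence and Lemma~\ref{lem:moment} for $\eta$ and $\eta\cup\{e\}$. There are at most $|A|4^d$ sequences $y_0,\dots,y_d$. Since $2d+2\le4d$ and $16\,(8/7)^4<28$, the theorem follows from \eqref{eq:swap}.
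\end{proof}

\section{Upper bound on the mixing time}\label{sec:upper}
We use the path coupling theorem \cite{BD}, \cite[Section 14.2]{LP}, in the following form. Take a connected graph on the state space of a Markov chain, with edge weights $w\ge1$, and let $D$ be the weighted path metric. Suppose that from any two neighbors $\sigma,\tau$, joined by an edge of weight $w$, one step of the chain can be coupled so that $\E D(\sigma',\tau')\le(1-\gamma)w$. Then
\begin{equation}\label{eq:pc}
\tmix\le\Bigl\lceil\gamma^{-1}\log\bigl(4\max D\bigr)\Bigr\rceil .
\end{equation}

\subsection{Path coupling}
Let $\lambda\le1/5$. Give a flip between the diagonals $e,e'$ of a parallelogram $P$ the weight
\[
w(e,e')=5^{\max(|e|,|e'|)}.
\]
These weights satisfy
\begin{align}
p(e,e')\,w(e,e')&\le5^{|e|},\label{eq:cost}\\
\sum_{s\text{ a side of }P}5^{|s|}&\le\tfrac45\,w(e,e').\label{eq:sides}
\end{align}
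Indeed, \eqref{eq:cost} is trivial if $|e'|\le|e|$, and otherwise follows from $p(e,e')\le\lambda^{|e'|-|e|}$. Inequality \eqref{eq:sides} holds because each side is shorter than the longer diagonal, by Lemma~\ref{lem:base}.

\begin{lemma}\label{lem:coupling}
If $\sigma,\tau\in\Omega(\eta)$ differ by a flip of weight $w$, there is a coupling of one step with $\E D(\sigma',\tau')\le\bigl(1-\frac1{5N}\bigr)w$.
\end{lemma}

\begin{proof}
Let $P$ be the parallelogram of the flip, and update the same midpoint $y$ in both chains.

If $y$ is the center of $P$, the new edge has the same law in both chains, and we make them agree.

If $y$ is the midpoint of a side $s$ of $P$, the triangle at $s$ inside $P$ differs between $\sigma$ and $\tau$, while the triangle outside, if any, is the same. So $s$ is flippable in at most one chain. By \eqref{eq:cost} and the triangle inequality, the expected distance afterward is at most $w+5^{|s|}$.

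At any other $y$ the two chains see the same triangles. We make the same move in both, and they still differ by the flip in $P$.

Averaging over $y$ and using \eqref{eq:sides},
\[
\E D(\sigma',\tau')\le w-\frac wN+\frac1N\sum_s5^{|s|}\le\Bigl(1-\frac1{5N}\Bigr)w.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}
By Proposition~\ref{prop:descent}, the flip graph is connected and $\max D\le2N(m+n)5^{m+n}$. Lemma~\ref{lem:coupling} and \eqref{eq:pc} give
\[
\tmix\le\Bigl\lceil5N\log\bigl(8N(m+n)5^{m+n}\bigr)\Bigr\rceil\le CN(m+n)
\]
for all $\lambda\le1/5$. This is the first assertion, and it already contains the theorem of \cite{CMSS}.

For the larger range only the weights change. Put $\alpha=1/\lambda$ and $w(e,e')=\alpha^{|e|}+\alpha^{|e'|}$. Then \eqref{eq:cost} becomes the identity $p(e,e')w(e,e')=\alpha^{|e|}$. If $P$ has side lengths $a>b$, one diagonal has length $a+b$ and the other at least $a-b$. So
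\[
\frac{\sum_s\alpha^{|s|}}{w(e,e')}\le\frac{2(\alpha^a+\alpha^b)}{\alpha^{a+b}+\alpha^{a-b}}
=\frac{2(1+\lambda^{a-b})}{\lambda^{-b}+\lambda^b}\le\frac{2\lambda(1+\lambda)}{1+\lambda^2}=:\theta .
\]
If $a=b$, both diagonals have length $2a$ by Lemma~\ref{lem:base}, and the ratio is $2\lambda^a\le\theta$. For $\lambda<\sqrt2-1$ we have $\theta<1$. The same coupling then gives \eqref{eq:pc} with $\gamma=(1-\theta)/N$ and $\max D\le4N(m+n)\alpha^{m+n}$, which proves the second assertion. \qed

\section{Lower bound on the mixing time for $\lambda>1$}
We use the bottleneck bound \cite[Theorem 7.4]{LP}: if $\mu(H)\le1/2$ and $\partial H$ is the set of states of $H$ from which the chain can leave $H$ in one step, then $\tmix\ge1/(4\mu(\partial H\mid H))$. By symmetry we may take $n\ge m$. The following implies Theorem~\ref{thm:slow}.

\begin{theorem}
If $\lambda>1$, $n\ge2$ and there are no constraints, then $\tmix\ge\lambda^n/(4mn)$.
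\end{theorem}

\begin{proof}
Consider a triangulation containing all horizontal unit edges. In row $r$, number the $2n+1$ other edges from left to right, starting at $0$. Let $h_i$ be $(-1)^r$ times the horizontal displacement of edge $i$ from bottom to top. This identifies the triangulations of the row with the paths having $h_0=h_{2n}=0$ and steps $\pm1$, and edge $i$ has length $1+|h_i|$.

Let $H$ be the set of such triangulations with $h\ge0$ in every row, the ``herringbone'' set of \cite{CMSS}. It is disjoint from its mirror image, so $\mu(H)\le1/2$. Given $H$, the path in each row has law proportional to $\lambda^{\sum_ih_i}$ on nonnegative paths.

In $H$ no horizontal edge is flippable, because the apexes of its two triangles lie both to the left or both to the right of its midpoint. Edge $i$ of a row is flippable only if $h_{i-1}=h_{i+1}$, and the flip replaces $h_i$ by $2h_{i-1}-h_i$. This is negative only if $h_{i-1}=h_{i+1}=0$. Since $n\ge2$, every state of $\partial H$ therefore has a row with $h_j=0$ for some even $j$ with $0<j<2n$.

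Fix such a $j\le n$. Given a nonnegative path with $h_j=0$, move its $j$th step, which is a down step, to the end. This map is injective, keeps the path nonnegative, and increases $\sum_ih_i$ by $2n-j\ge n$. Hence $\mu(h_j=0\mid H)\le\lambda^{-n}$. Reversing the path gives the same bound for $j>n$. A union bound over the rows and $j$ yields $\mu(\partial H\mid H)\le mn\lambda^{-n}$.
\end{proof}

\section{Future work}
The arguments above leave the two parts of \cite[Conjecture 1.1]{CMSS} unresolved.
\begin{enumerate}
\item Does the bound of Theorem~\ref{thm:fast} hold for $\sqrt2-1\le\lambda<1$? Our estimate charges for a flip at each of the four sides of a parallelogram. One might gain by using that, in equilibrium, some of these sides are usually not flippable.
\item For $\lambda>1$, is the mixing time $\exp(\Omega(mn(m+n)))$? The set $H$ can be left by changing a single row, so a different bottleneck would be needed.
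\end{enumerate}

\end{document}
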